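\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Br}{{\operatorname{Br}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\let\al=\alpha
\let\la=\lambda
\let\La=\Lambda
\let\Om=\Omega

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Equivalences between principal blocks]{Simple endotrivial modules and\\ equivalences between principal blocks}
\author{Claude}
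\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for $p=2,3,5$ a stable equivalence with endo-permutation source
between principal $p$-blocks has an endotrivial source, and that a Morita
equivalence of this kind is splendid. For the other primes we reduce these
statements to a question about simple endotrivial modules on Brauer trees.
The classification of finite simple groups is not used.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a finite group and $k$ the algebraic closure of $\FF_p$. A
$kG$-module $V$ is \emph{endotrivial} if $V\otimes V^*$ is the sum of $k$ and a
projective module. A module for a $p$-group is an \emph{endo-permutation module}
if $V\otimes V^*$ is a permutation module. Such modules matter chiefly because
they govern equivalences: tensoring with an endotrivial module is a
self-equivalence of the stable category, and the standard Morita equivalences
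between blocks are given by bimodules with an endo-permutation source.

Lassueur, Malle and Schulte \cite{LMS} began the classification of the
\emph{simple} endotrivial modules. Their conjecture that quasi-simple groups of
$p$-rank at least~3 have no faithful ones was proved in \cite{LM}. They also
observed that descriptions of the group $T(G)$ of endotrivial modules (see now
\cite{Gr}) do not tell us which Heller translates $\Om^n(k)$ are simple, that
Morita equivalences need not preserve endotriviality, and that arguments
avoiding the classification would be desirable.

A simple endotrivial module is the image of the trivial module under a stable
equivalence. In this paper we study the equivalences themselves and ask which
endo-permutation modules can be their sources. A Morita equivalence is called
\emph{splendid} if its source is trivial. It then identifies the source algebras,
and so preserves the sources of all modules. For general blocks non-trivial
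sources abound, already among nilpotent blocks \cite{Ma}. For principal blocks we
expect a different picture:

\begin{conj}   \label{conj:main}
 Let $X$ be an indecomposable bimodule with endo-permutation source $V$ which
 induces a stable equivalence of Morita type between the principal $p$-blocks of
 two finite groups $G$ and $G'$. Then $V$ is endotrivial. If $X$ induces a Morita
 equivalence, then $V$ is trivial.
\end{conj}

Our main result needs no hypothesis on the Sylow $p$-subgroups:

\begin{thm}   \label{thm:main}
 Conjecture~\ref{conj:main} is true in each of the following situations:
 \begin{enumerate}
  \item[\rm(a)] $p=2$;
  \item[\rm(b)] $p$ is odd and $\gcd(p-1,|G|)$ is a power of~$2$, in particular
   $p=3,5$ or~$17$;
  \item[\rm(c)] $G$ is $p$-solvable or a symmetric group;
  \item[\rm(d)] $G=G'$ and $X$ has the diagonal of a Sylow $p$-subgroup as a vertex.
 \end{enumerate}
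 For every prime, the conclusions hold with the cap of $V\otimes V$ in place of $V$.
\end{thm}

Part~(a) is Theorem~\ref{thm:p=2}, parts~(b)--(d) are Theorem~\ref{thm:odd}, and
the last assertion is Corollary~\ref{cor:square}.

The first step of the proof applies beyond principal blocks. Let $(P,b_P)$ be a
maximal Brauer pair of a block $B$. We call $B$ \emph{quasi-real} if for some
$a\ge0$ the idempotent $b_P$ is fixed by
$$\theta_a:\ \sum\la_g\, g\ \mapsto\ \sum\la_g^{p^a}g^{-1}.$$
Principal blocks and blocks of symmetric groups are quasi-real. So are all blocks
of $G$ if $-1$ is a power of $p$ modulo the $p'$-part of the exponent of $G$.

\begin{thm}   \label{thm:real}
 If a Morita equivalence between two quasi-real blocks has an endo-permutation
 source, then this source has finite order in the Dade group.
\end{thm}

It is an open question whether all Morita equivalences between blocks over a
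$p$-adic ring have endo-permutation source (see \cite{BKL}). Our third result
establishes this property for equivalences which come from splendid derived
equivalences, under a reality condition on centralizers.

\begin{thm}   \label{thm:rickard}
 Let $G,G'$ have a common Sylow $p$-subgroup $P$ and the same fusion system on
 it. Assume that for all $1\ne Q\le P$ the simple modules in the principal blocks
 of $C_G(Q)$ and of $C_{G'}(Q)$ are self-dual. If a splendid Rickard complex
 between the principal blocks of $G$ and $G'$ has its homology in a single degree,
 then this homology has an endo-permutation source.
\end{thm}

The condition is satisfied by symmetric groups, and by general linear and unitary
groups in non-defining characteristic. In the situations of
Theorem~\ref{thm:main} the homology then has trivial source.

All three proofs exploit the fact that a Morita equivalence does not have to
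commute with duality, but can only fail to do so by something of finite order.
This leaves a simple module with a non-trivial torsion endotrivial source in the
principal block of a local section. We exclude it by the methods of \cite{LMS}:
Fong's lemma when $p=2$, and the position of simple endotrivial modules in cyclic
blocks when $p$ is odd.

Earlier results in this direction concern self-equivalences or particular defect
groups. Boltje, Kessar and Linckelmann \cite{BKL} proved that the Morita
self-equivalences with endo-permutation source of a block form a finite group, and
our Proposition~\ref{prop:torsion} is a finiteness argument in the same spirit. For
Klein four defect groups, Craven, Eaton, Kessar and Linckelmann \cite{CEKL} showed
by means of the classification that the source algebra is determined by the Morita
class. Principal blocks with dihedral defect groups were classified up to splendid
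Morita equivalence by Koshitani and Lassueur \cite{KL}.

Our results fall short of a full solution in two respects.
Conjecture~\ref{conj:main} remains open when $p-1$ has an odd prime factor, although
Proposition~\ref{prop:tree} confines any counterexample to a very special
Brauer tree. Nor do we answer the question from \cite{BKL} in general.
\medskip

Section~\ref{sec:pre} recalls what we need about Dade groups and source algebras.
Theorem~\ref{thm:real} is proved in Section~\ref{sec:real}. Section~\ref{sec:two}
contains the reduction to endotrivial sources and the case $p=2$,
Section~\ref{sec:cycl} deals with odd primes, and Section~\ref{sec:rickard} with
Rickard complexes.

\section{Preliminaries} \label{sec:pre}

All modules are finite-dimensional. We write $Y(Q)$ for the Brauer quotient of a
module or algebra $Y$ at a $p$-subgroup $Q$, and $\Br_Q$ for the Brauer map. General
references are \cite{Li,Th}.

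Suppose that a $p$-group $R$ acts on a $k$-algebra and stabilizes a simple module
$S$. As $H^1(R,k^\times)=H^2(R,k^\times)=0$, there is a unique compatible linear
action of $R$ on $S$. We always regard $S$ as a $kR$-module in this way.

\subsection{The Dade group}

Let $P$ be a $p$-group. An endo-permutation $kP$-module is \emph{capped} if it has an
indecomposable summand with vertex $P$. That summand, the \emph{cap}, is unique up to
isomorphism and has dimension prime to $p$. The possible caps form the Dade group
$D(P)$, which we write additively. It contains $T(P)$.

For $Q\le P$ we have $\End_k(V)(Q)\cong\End_k(V[Q])$ for a capped endo-permutation
module $V[Q]$ of $N_P(Q)/Q$. This defines a homomorphism $x\mapsto x[Q]$ of Dade
groups, which is transitive and compatible with restriction. Let $\phi$ denote the
Frobenius twist of modules. We use the following facts.
\begin{enumerate}
 \item[(D1)] An element $x\in D(P)$ lies in $T(P)$ if and only if $x[Q]=0$ for all
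  $Q\ne1$ (Puig, see \cite[\S1]{BT}).
 \item[(D2)] The group $T(P)$ is torsion-free unless $P$ is cyclic, generalized
  quaternion or semidihedral. For cyclic $P$ it is generated by $\Om(k)$. For
  semidihedral $P$ its torsion subgroup has order~2. For odd $p$, every torsion
  element of $D(P)$ has order at most~2 (see \cite{CT}).
 \item[(D3)] The space $\QQ\otimes D(P)$ is spanned by relative syzygies of the trivial
  module \cite{Bo06}. These are defined over $\FF_p$, so $\phi$ acts trivially on it.
\end{enumerate}

Let $\cW(P)$ be the set of isomorphism classes of indecomposable $kP$-modules of
dimension prime to $p$.

\begin{lem}   \label{lem:action}
 Let $x\in D(P)$ have cap $V$, and let $W\in\cW(P)$. Then $V\otimes W$ has exactly
 one indecomposable summand $x\cdot W$ of dimension prime to $p$. This defines an
 action of $D(P)$ on $\cW(P)$ with finite stabilizers.
\end{lem}

\begin{proof}
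By \cite{BC}, the modules whose indecomposable summands all have dimension divisible
by $p$ form a tensor ideal. Now $V^*\otimes V$ is the sum of $k$ and such a module. So
$V^*\otimes V\otimes W$ has just one indecomposable summand of dimension prime to $p$,
and therefore so has $V\otimes W$. This gives the action.

As $k$ is a summand of $W\otimes W^*$, the module $V$ is a summand of
$V\otimes W\otimes W^*$. If $x\cdot W=W$, it follows that $V$ is one of the finitely
many summands of $W\otimes W^*$.
\end{proof}

\subsection{Equivalences with endo-permutation source}

From here until the end of Section~\ref{sec:cycl}, $B$ and $B'$ are blocks of $kG$ and
$kG'$ of positive defect. We fix an indecomposable $(B,B')$-bimodule $X$ with
endo-permutation source which induces a stable equivalence of Morita type.

By Puig's theorem (\cite[\S7]{Pu}, see also \cite[\S9.11]{Li}), we may identify defect
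groups of $B$ and $B'$ with one group $P$, and choose source idempotents $i,i'$ with
source algebras $A=iBi$ and $A'=i'B'i'$, such that the following hold.
\begin{itemize}
 \item The diagonal $\Delta P$ is a vertex of $X$, with a source $V$.
 \item The idempotents $i$ and $i'$ define the same fusion system $\cF$ on $P$, and the
  class $v\in D(P)$ of $V$ is $\cF$-stable.
 \item As a $(kP,A')$-bimodule, $iXi'$ has a summand $f(V\otimes A')$, where $f$ is a
  primitive idempotent of $(\End_k(V)\otimes A')^P$ with $\Br_P(f)\ne0$.
\end{itemize}
The same is true for $X^*$ and $V^*$, with the roles of the two blocks exchanged.

Call $Q\le P$ \emph{admissible} if $Q\ne1$ or if $X$ induces a Morita equivalence. Put
$f_Q=\Br_Q(f)$. We record the local form of Puig's theorem.

\begin{lem}   \label{lem:local}
 Let $Q$ be admissible.
 \begin{enumerate}
  \item[\rm(a)] There is an $N_P(Q)$-equivariant isomorphism of interior
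   $C_P(Q)$-algebras
   $$A(Q)\cong f_Q\big(\End_k(V[Q])\otimes A'(Q)\big)f_Q.$$
  \item[\rm(b)] The functor $S'\mapsto f_Q(V[Q]\otimes S')$ is a Morita equivalence from
   $A'(Q)$ to $A(Q)$.
  \item[\rm(c)] If $B'$ is principal, this functor sends the trivial module to $V[Q]$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the algebra of right $A'$-endomorphisms of $iXi'$. The structural map
$A\to E$ is a split injection of $A$-bimodules with projective cokernel. So it induces
isomorphisms $A(Q)\cong E(Q)$ for $Q\ne1$, and $A^P/A_1^P\cong E^P/E_1^P$.

The last algebra is local. The idempotent $\epsilon\in E^P$ projecting onto
$f(V\otimes A')$ has non-zero image in it, whence $1-\epsilon\in E_1^P$. Thus
$\Br_Q(\epsilon)=1$ for $Q\ne1$. If $X$ induces a Morita equivalence, then $A\cong E$ and
$\epsilon=1$. As $\epsilon E\epsilon\cong f(\End_k(V)\otimes A')f$, we obtain~(a).

By~(a), $A(Q)$ has at most as many simple modules as $A'(Q)$. By symmetry the two numbers
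agree. So $f_Q$ annihilates no simple module, which gives~(b).

For~(c), note that $i'$ has augmentation~1 and that $A'(P)$ is local. So the augmentation
of $A'$ sends $f$ to an idempotent of $\End_{kP}(V)$ with non-zero image under $\Br_P$. As
$V$ is indecomposable, that idempotent is the identity. Hence $f_Q$ acts as the identity
on $V[Q]\otimes k$.
\end{proof}

\section{Quasi-real blocks} \label{sec:real}

\begin{prop}   \label{prop:torsion}
 Let $B$ and $B'$ be quasi-real, let $Q$ be admissible, and put $R=N_P(Q)/Q$. Assume that
 $A'(Q)$ has an $R$-stable simple module of dimension prime to $p$. Then $v[Q]$ has finite
 order in $D(R)$.
\end{prop}

\begin{proof}
Write $x=v[Q]$. Let $\Sigma\subseteq\cW(R)$ consist of the modules which occur as summands
of $R$-stable simple $A(Q)$-modules, and define $\Sigma'$ likewise for $A'(Q)$. Both sets
are finite, and $\Sigma'\ne\emptyset$.

By Lemma~\ref{lem:local}, an $R$-stable simple $A(Q)$-module is a $kR$-summand of
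$V[Q]\otimes S'$ for some $R$-stable simple $A'(Q)$-module $S'$. Hence
$\Sigma\subseteq x\cdot\Sigma'$. By symmetry $\Sigma'\subseteq(-x)\cdot\Sigma$, so
$$\Sigma=x\cdot\Sigma'.$$

Next let $b_P$ be the block of $kC_G(P)$ containing $\Br_P(i)$, and choose $a$ with
$\theta_a(b_P)=b_P$. The semilinear anti-automorphism $\theta_a$ of $kG$ commutes with
conjugation by $P$ and with $\Br_P$. So $\theta_a(i)$ is a primitive idempotent of $(kG)^P$
with non-zero Brauer image in $kC_G(P)b_P$. This algebra has only one simple module, so
$\theta_a(i)$ is conjugate to $i$ by a unit of $(kG)^P$.

Correcting $\theta_a$ by this unit, we obtain a semilinear anti-automorphism of $A$ which
commutes with the action of $P$. It induces an $R$-equivariant one of $A(Q)$. Consequently
$\Sigma$ is stable under $\al:W\mapsto\phi^a(W^*)$. In the same way $\Sigma'$ is stable under
$\al':W\mapsto\phi^{a'}(W^*)$ for some $a'$.

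It follows that $\Sigma'$ is permuted by the map
$$\gamma:\ W\ \mapsto\ (-x)\cdot\al\big(x\cdot\al'(W)\big)=(-x-\phi^ax)\cdot\phi^{a+a'}(W).$$
Every module is defined over a finite field. So there is $N\ge1$ such that both $\gamma^N$ and
$\phi^N$ fix all elements of $\Sigma'$. Then
$$y=-\sum_{n=0}^{N-1}\phi^{n(a+a')}(x+\phi^ax)$$
fixes every $W\in\Sigma'$, and has finite order by Lemma~\ref{lem:action}. By (D3), $y$ and
$-2Nx$ have the same image in $\QQ\otimes D(R)$. Thus $x$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
There is nothing to show for blocks of defect zero. Otherwise, $\dim(A')/|P|$ is prime to $p$
(see \cite[\S44]{Th}), and projective $A'$-modules are free over $kP$. Hence some simple
$A'$-module has dimension prime to $p$. Now apply Proposition~\ref{prop:torsion} with $Q=1$.
\end{proof}

\begin{cor}   \label{cor:square}
 Let $B$ and $B'$ be principal blocks. Then $v[Q]$ has finite order for every admissible $Q$.
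 If $p$ is odd, then $2v\in T(P)$, and $2v=0$ when $X$ induces a Morita equivalence.
\end{cor}

\begin{proof}
The trivial $A'(Q)$-module satisfies the hypothesis of Proposition~\ref{prop:torsion}. The
second assertion follows by (D2) and (D1).
\end{proof}

For $p=2$, the last assertion of Theorem~\ref{thm:main} will follow from its part~(a).

\begin{rem}
An individual simple module in a principal block may well have a source of infinite order. The
natural module of $\SL_3(2)$ is endotrivial \cite[Thm.~5.2]{LMS}, while $T(D_8)$ is
torsion-free. It is only the set $\Sigma$ as a whole that is symmetric about zero.
\end{rem}

\begin{rem}
A block with Klein four defect group $P$ is Morita equivalent to a principal block by a bimodule
with source $\Om^n(k)$ for some $n$, by \cite{Li94}. For quasi-real blocks
Theorem~\ref{thm:real} gives $n=0$. This recovers that case of the theorem of \cite{CEKL} without
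the classification.
\end{rem}

\section{Principal blocks in characteristic two} \label{sec:two}

In this section and the next, $B$ and $B'$ are principal blocks. So $P$ is a Sylow $p$-subgroup
of both groups, and $\cF$ is their common fusion system. The following reduction is valid for
all primes.

\begin{prop}   \label{prop:reduce}
 Suppose that $X$ violates Conjecture~\ref{conj:main}. Then there is an admissible, fully
 $\cF$-normalized subgroup $Q\le P$ with the following properties, where
 $$H:=C_G(Q)N_P(Q)/Q\quad\text{ and }\quad R:=N_P(Q)/Q.$$
 \begin{enumerate}
  \item[\rm(a)] The cap $U$ of $V[Q]$ is a non-trivial endotrivial $kR$-module of finite order. In
   particular $R$ is cyclic, generalized quaternion or semidihedral.
  \item[\rm(b)] The group $R$ is a Sylow $p$-subgroup of $H$, and the principal block of $kH$ has a
   simple module $L$ with vertex $R$ and source $U$.
 \end{enumerate}
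\end{prop}

\begin{proof}
By assumption and (D1), there is an admissible $Q$ with $v[Q]\ne0$. Take one of maximal order.
Some morphism in $\cF$ defined on $N_P(Q)$ sends $Q$ to a fully normalized subgroup. As $v$ is
$\cF$-stable, we may therefore assume that $Q$ itself is fully normalized.

For $Q<T\le N_P(Q)$, the class $v[Q][T/Q]$ is a restriction of $v[T]$, which is zero by
maximality. So $U$ is endotrivial by (D1). It has finite order by Corollary~\ref{cor:square}, and
(a) follows from (D2).

Since $Q$ is fully normalized, $R$ is a Sylow $p$-subgroup of $H$. Put $j=\Br_Q(i)$, so that
$A(Q)=j\,kC_G(Q)\,j$. By Brauer's third main theorem, $j$ lies in the principal block of $kC_G(Q)$.
By Lemma~\ref{lem:local}, $V[Q]$ is an $R$-stable simple $A(Q)$-module. Hence it equals $jL$ for
a simple module $L$ in the principal block of $kC_G(Q)$, and $L$ is stable under $N_P(Q)$.

As $C_G(Q)$ has $p$-power index in $C_G(Q)N_P(Q)$, the module $L$ extends uniquely to the latter
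group. The normal $p$-subgroup $Q$ acts trivially on the extension, which thus is a simple
$kH$-module. It lies in the principal block, since a $p$-extension has only one block over the
principal one, and factoring out $Q$ gives a bijection of blocks here.

The idempotent $j$ is fixed by $N_P(Q)$, so $jL\cong V[Q]$ is a summand of $L|_R$. Therefore $U$
is a summand of $L|_R$ with vertex $R$, which proves~(b).
\end{proof}

\begin{thm}   \label{thm:p=2}
 Conjecture~\ref{conj:main} holds for $p=2$.
\end{thm}

\begin{proof}
Assume not, and let $H,R,U,L$ be as in Proposition~\ref{prop:reduce}. Recall that $O_{2'}(H)$ acts
trivially on all modules in the principal block.

If $R$ is cyclic, then $H$ is 2-nilpotent. So $L$ is trivial, contrary to $U\ne k$.

If $R$ is generalized quaternion, then its involution $z$ is central modulo $O_{2'}(H)$, by the
Brauer--Suzuki theorem. So $z$ acts trivially on the simple module $L$, hence on $U$. But
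$U\otimes U^*$ restricts to $\langle z\rangle$ as the sum of $k$ and a free module. This forces
$\dim U=1$, a contradiction.

Finally let $R$ be semidihedral. Then $U\cong U^*$ by (D2). The automorphism group of $R$ is a
2-group, so $N_H(R)=R\times O_{2'}(N_H(R))$. The Green correspondent of $L$ lies in the principal
block of $N_H(R)$. It is therefore $U$, with the second factor acting trivially. The Green
correspondence commutes with duality, so $L$ is self-dual. Moreover $\dim L\equiv\dim U$ is odd.
By Fong's lemma, a self-dual simple module of odd dimension in characteristic~2 is trivial. Again
this contradicts $U\ne k$.
\end{proof}

\section{Odd primes and cyclic Sylow $p$-subgroups} \label{sec:cycl}

Now let $p$ be odd. A counterexample to Conjecture~\ref{conj:main} forces many Heller translates
of the trivial module to be simple, in two groups at once.

\begin{prop}   \label{prop:tree}
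 Suppose that $X$ violates Conjecture~\ref{conj:main}. Then there is $Q\le P$ such that
 $H=C_G(Q)/Z(Q)$ and $H'=C_{G'}(Q)/Z(Q)$ have non-trivial cyclic Sylow $p$-subgroups and the
 following hold.
 \begin{enumerate}
  \item[\rm(a)] There is a Morita equivalence from the principal block of $kH'$ to that of $kH$
   which sends $k$ to $\Om^j(k)$ with $j$ odd.
  \item[\rm(b)] Let $e$ be the inertial index of these blocks and put $d=\gcd(j,e)$. Then $d>1$,
   and $\Om^{nd}(k)$ is simple for all $n\in\ZZ$, both for $H$ and for $H'$.
 \end{enumerate}
\end{prop}

\begin{proof}
Take $Q,H,R,U,L$ from Proposition~\ref{prop:reduce}. By (D2), $R$ is cyclic and $U=\Om(k)$. As $L$
is non-trivial, $H$ is not $p$-nilpotent. A group with cyclic Sylow $p$-subgroups which is not
$p$-nilpotent has no non-trivial $p$-quotient. Hence $N_P(Q)=QC_P(Q)$, and $H=C_G(Q)/Z(Q)$. The
group $R$ is also a Sylow $p$-subgroup of $H'$.

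The subgroup $Q$ is fully centralized. So $A(Q)$ and $A'(Q)$ are Morita equivalent to the principal
blocks of $kC_G(Q)$ and $kC_{G'}(Q)$, by multiplication with $\Br_Q(i)$ and $\Br_Q(i')$ (see
\cite[\S6.4]{Li}). By Lemma~\ref{lem:local}, we obtain a Morita equivalence between these blocks
which sends $k$ to $L$. It commutes with the action of $Z(Q)$, since $Z(Q)$ acts trivially on
$V[Q]$. So it restricts to a Morita equivalence between the principal blocks of $kH'$ and $kH$.

Let $N$ be the normalizer in $H$ of the subgroup of order $p$ of $R$. Then $N$ is strongly
$p$-embedded or equal to $H$, and $N/O_{p'}(N)\cong R\rtimes C_e$. The Green correspondent of $L$ in
$N$ is an indecomposable module for this quotient. Its restriction to $R$ is indecomposable, hence
equal to $U$. Thus $L$ is endotrivial.

By \cite[Lemma~3.1]{LMS}, the indecomposable endotrivial modules in the principal block are the $2e$
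distinct modules $\Om^n(k)$, $n\in\ZZ/2e\ZZ$. So $L\cong\Om^j(k)$, and $j$ is odd because
$U=\Om(k)$. This proves~(a).

The module category of the principal block of $kH$ now carries two dualities. One is the usual
duality $\delta$, which fixes $k$. The other, $\delta'$, is transported from $H'$ and fixes $L$. Both
preserve simplicity and invert $\Om$. So
$$\delta'\delta\big(\Om^n(k)\big)\cong\delta'\big(\Om^{-n-j}(L)\big)\cong\Om^{n+j}(L)
  \cong\Om^{n+2j}(k).$$
Hence the set of $n\in\ZZ/2e\ZZ$ for which $\Om^n(k)$ is simple is invariant under translation by
$2j$, and so by $2d$. It contains $0$ and $j$, and $j$ is an odd multiple of $d$. So it contains all
multiples of $d$. By~(a), the same is then true for $H'$. As the block has only $e$ simple modules,
$d\ne1$.
\end{proof}

\begin{thm}   \label{thm:odd}
 For odd $p$, Conjecture~\ref{conj:main} holds in the situations~{\rm(b)}, {\rm(c)} and~{\rm(d)} of
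 Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
Assume that it fails, and keep the notation of Proposition~\ref{prop:tree}. The odd number $d>1$
divides $e$, which divides both $p-1$ and $|G|$. This excludes~(b).

The simple endotrivial module $\Om^d(k)$ has dimension congruent to $-1$ modulo $p$. A non-trivial
normal $p$-subgroup of $H/O_{p'}(H)$ would act trivially on it, and so force its dimension to be~1.
Hence there is no such subgroup. In particular $G$ is not $p$-solvable.

Let $G$ be a symmetric group. Then $C_G(Q)$ is a direct product of wreath products of $p$-groups with
symmetric groups. Since $O_p(H)=1$, the group $H$ is a quotient of a direct product of symmetric
groups, and all its elements are real. So $e$ is even, and $\Om^d(k)$ is self-dual. The latter gives
$\Om^{2d}(k)\cong k$, so $e$ divides $d$, which is absurd. This settles~(c).

In situation~(d) we have $H=H'$. Then Proposition~\ref{prop:tree}(a) provides a Morita
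self-equivalence which interchanges the two boundary $\Om^2$-orbits of the stable Auslander--Reiten
quiver. These orbits consist of the hooks of the Brauer tree, each attached to an edge and one of its
end points. The colour of that end point in the bipartition of the tree determines the orbit.

As $e\ge3$, the self-equivalence induces an automorphism of the Brauer tree which preserves
multiplicities, and this automorphism interchanges the two colours. So there is no exceptional vertex,
and the number $e+1=|R|$ of vertices is even. This contradicts $p\ne2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We note some consequences.

\begin{cor}
 Let $B$ and $B'$ be principal $p$-blocks with defect group $P$.
 \begin{enumerate}
  \item[\rm(a)] If $B$ is Morita equivalent to its Brauer correspondent by a bimodule with
   endo-permutation source, then all simple $B$-modules have trivial source.
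  \item[\rm(b)] Let $p\le5$. If $B$ and $B'$ are Morita equivalent by a bimodule with
   endo-permutation source, then their source algebras are isomorphic.
  \item[\rm(c)] Let $p\le5$ and suppose that $\Om(k)$ generates $T(P)$, as it does for abelian $P$.
   Then every indecomposable bimodule with endo-permutation source which induces a stable equivalence
   between $B$ and $B'$ is a Heller translate of a bimodule with trivial source.
 \end{enumerate}
\end{cor}

\begin{proof}
For~(a), apply Theorem~\ref{thm:main}(c) to the $p$-solvable group $N_G(P)$, whose simple modules have
trivial source. Part~(b) is Lemma~\ref{lem:local}(a) for $Q=1$ and $V=k$. In~(c) the source is
$\Om^n(k)$ for some $n$, so $\Om^{-n}(X)$ has trivial source.
\end{proof}

\section{Splendid Rickard complexes} \label{sec:rickard}

Let $G,G',P$ be as in Theorem~\ref{thm:rickard}, with principal blocks $B,B'$. A \emph{splendid Rickard
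complex} is a bounded complex of relatively $\Delta P$-projective $p$-permutation $(B,B')$-bimodules
which is invertible up to homotopy. By \cite[\S4]{Ri}, the Brauer quotient at $\Delta Q$ of such a
complex is a Rickard complex between the principal blocks of the centralizers of $Q$. Moreover, this
construction commutes with tensor products over the blocks.

For a complex $Y$ of bimodules over group algebras, let $Y^T$ be the same complex with the two sides
exchanged by means of $g\mapsto g^{-1}$. Let $Y^\vee$ be its contragredient as a complex of modules for
the direct product of the groups. Between principal blocks, if $Y$ is a (splendid) Rickard complex, then
so are $Y^\vee$ and $Y^T$, and these two are inverse to each other. We write $w(Y)$ for the difference
between the largest and the smallest degree in which $Y$ has non-zero homology.

The argument in the next lemma is known from the theory of algebras with a duality fixing all simple
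modules, see \cite{MO,FHK}.

\begin{lem}   \label{lem:double}
 Let $Y$ be a Rickard complex of $(\La,\La')$-bimodules for principal blocks $\La,\La'$. If all simple
 $\La$-modules are self-dual, then $w(Y^T\otimes_\La Y)=2w(Y)$.
\end{lem}

\begin{proof}
Let $M=H^t(Y)$ be the top homology. Then $Y^T\otimes_\La Y$ has no homology above degree $2t$, and its
homology in degree $2t$ is $M^T\otimes_\La M$. The dual of this space is $\Hom_\La(M,M^\vee)$. It is
non-zero, because a simple quotient $S\cong S^*$ of the left module $M$ is also a submodule of $M^\vee$.
For the bottom degree, apply this to $Y^\vee$ and use that
$(Y^T\otimes_\La Y)^\vee\cong(Y^\vee)^T\otimes_\La Y^\vee$.
\end{proof}

For a tilting complex $T$ over a block, let $\nu(T)$ be the total number of indecomposable summands in
the terms of a minimal complex of projectives homotopy equivalent to $T$.

\begin{lem}   \label{lem:tate}
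 Let $K$ be a finite group with a block $\La$, and let $Z$ have order $p$. Let $Y$ be a bounded complex of
 $p$-permutation $\La\otimes kZ$-modules such that $T=Y(Z)$ is a tilting complex of projective
 $\La$-modules. Then $w(T)<\nu(T)$, and $\nu(T)$ depends only on the isomorphism class of $Y$ in the derived
 category, up to shift.
\end{lem}

\begin{proof}
Suppose that the minimal complex had a zero term between two non-zero terms. It would then be a sum of two
complexes without non-zero maps between them. But its endomorphism algebra $E$ is derived equivalent to
$\La$, and so is indecomposable. Thus $w(T)<\nu(T)$.

Let $\hat F$ be a complete resolution of the trivial $kZ$-module, and put $Y^t=\Hom_{kZ}^\bullet(\hat F,Y)$.
Up to quasi-isomorphism, this complex of $\La$-modules depends only on the class of $Y$ in the derived
category.

The complex $Y_1=\Hom_\La^\bullet(T,Y)$ consists of permutation $kZ$-modules. Its Brauer quotient is
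$\Hom_\La^\bullet(T,T)$, whose only homology is $E$, in degree~0. On permutation $kZ$-modules, each Tate
cohomology functor $\hat H^n(Z,-)$ is isomorphic to the Brauer quotient. So the hypercohomology spectral
sequence of $Y_1$ collapses, and
$$\Hom_{D(\La)}(T,Y^t[n])\cong\hat H^n(Z,Y_1)\cong E\qquad(n\in\ZZ)$$
as $E$-modules. A choice of generators defines a map $\bigoplus_nT[-n]\to Y^t$. It is a quasi-isomorphism,
since $T$ is a compact generator without self-extensions. Therefore
$$\nu(T)=\sum_S\dim H^n\big(S\otimes^{\mathbf L}_\La Y^t\big)$$
for any $n$, where $S$ runs over the simple right $\La$-modules. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rickard}]
Let $C$ be the given complex and $X$ its homology. We show by induction on $|Q|$ that $w(C(\Delta Q))=0$ for
all $Q\le P$. For $Q=1$ this is the hypothesis. So let $Q\ne1$, and let $Q_0$ be a normal subgroup of index
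$p$ in $Q$.

Define splendid Rickard complexes of $B'$-bimodules by
$$D_1=C^T\otimes_BC,\qquad D_{n+1}=D_n^T\otimes_{B'}D_n\quad(n\ge1).$$
They are all defined over one finite field, namely any field of definition of $C$. By
Lemma~\ref{lem:double} and the assumption on simple modules,
\begin{equation}   \label{eq:double}
 w\big(D_n(\Delta Q)\big)=2^n\,w\big(C(\Delta Q)\big).
\end{equation}

By induction, $C(\Delta Q_0)$ induces a Morita equivalence up to shift. So $D_n(\Delta Q_0)$ has only one
non-zero homology group $M_n$, and $M_n$ is an invertible bimodule for the principal block of
$C_{G'}(Q_0)$. In particular $\dim M_n$ is bounded independently of $n$.

Put $K=C_{G'}(Q)$ and $Z=\Delta Q/\Delta Q_0$. The group
$$(K\times1)\Delta Q/\Delta Q_0\cong K\times Z$$
acts on $D_n(\Delta Q_0)$. The modules $M_n$ have bounded dimension and are defined over a fixed finite
field. So they fall into finitely many isomorphism classes of $k(K\times Z)$-modules.

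Now apply Lemma~\ref{lem:tate} to the component of $D_n(\Delta Q_0)$ in the principal block of $kK$. Its
Brauer quotient at $Z$ is $D_n(\Delta Q)$, which is a tilting complex as a complex of left modules. We
conclude that $w(D_n(\Delta Q))$ is bounded independently of $n$. By~\eqref{eq:double} this means that
$w(C(\Delta Q))=0$, which completes the induction.

The Brauer quotient of $C$ vanishes at all $p$-subgroups of $G\times G'$ which are not conjugate to some
$\Delta Q$. Hence every Brauer quotient of $C\otimes_kC^\vee$ has its homology in degree~0.

A map of $p$-permutation modules which is surjective (injective) on all Brauer quotients is split surjective
(injective), see \cite{Bo98} or \cite[\S5.8]{Li}. So we may successively split off contractible summands at
both ends of $C\otimes_kC^\vee$, until a single $p$-permutation module in degree~0 remains. That module is
$X\otimes_kX^\vee$. Thus $\End_k(X)$ is a $p$-permutation module, and $X$ has an endo-permutation source.
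\end{proof}

\begin{cor}
 Let each of $G,G'$ be a symmetric group, or a group $\GL_n(q)$ or $\GU_n(q)$ with $p\nmid q$. Assume that
 $p\le5$ or that one of the two groups is symmetric. Then every Morita equivalence between their principal
 blocks which is induced by a splendid Rickard complex is splendid.
\end{cor}

\begin{proof}
The centralizer of a $p$-subgroup in a symmetric group is an extension of a $p$-group by a product of
symmetric groups. So its simple modules are self-dual.

In the other groups, such a centralizer is a product of general linear and unitary groups. Its principal
block is unipotent. The unipotent characters are rational-valued and form a basic set for the unipotent
blocks \cite{GH}, so again the simple modules in question are self-dual. Now combine
Theorems~\ref{thm:rickard} and~\ref{thm:main}.
\end{proof}

\end{document}
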